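\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\newtheorem{ques}[defn]{Questions}

\title{Formations and Finite Quotients of Projective Limits\\ and Ultraproducts of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite abstract quotient of a profinite group need not be isomorphic to any of its continuous quotients. For which classes $\CC$ of finite groups do all finite abstract quotients of pro-$\CC$ groups nevertheless lie in $\CC$? Nahlus and Yang proved that this holds for several classes close to the semisimple groups, and that it fails for perfect groups.

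We answer the question for every formation $\CC$. The property holds if and only if $\CC$ is closed under taking those maximal subgroups whose primitive quotient is affine or has two minimal normal subgroups. The same condition decides the question for ultraproducts. Our method also shows that the composition factors of a finite abstract quotient of any profinite group occur, with at least the same multiplicities, in a continuous finite quotient. This answers two questions of Bar-On and Nikolov.

Finally, we realize every profinite group as a quotient of an ultraproduct of finite perfect groups, using only one additional composition factor. This determines the finite quotients of ultraproducts of perfect groups with prescribed composition factors.
\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

Projective limits and ultraproducts both assemble finite groups into an infinite one, and both can create finite quotients that none of the original groups had. To measure how far this can go, Nahlus and Yang \cite{NY} posed two questions about a class $\CC$ of finite groups. Here and below, quotients are abstract unless we call them continuous.

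\begin{enumerate}
\item (Weak version) Does $\CC$ contain every finite quotient of an ultraproduct of a sequence of groups in $\CC$?
\item (Strong version) Does $\CC$ contain every finite quotient of a pro-$\CC$ group?
\end{enumerate}

For $p$-groups and for solvable groups, the positive answer is classical; see \cite{Anderson} and \cite[Section 4.2]{RZ}. More generally, the answer is positive when $\CC$ is closed under quotients and subgroups. Indeed, a surjection onto a finite group remains surjective on some topologically finitely generated closed subgroup, and there it is continuous by the theorem of Nikolov and Segal \cite{NS}.

This argument is of no use for classes built from non-abelian simple groups, because passing to a subgroup destroys the structure. Nahlus and Yang treated several such classes one at a time. They gave positive answers for semisimple groups, for central products of quasisimple groups and for perfect groups of bounded commutator width, and they described the finite quotients of products of almost simple groups. They also considered \emph{formations}, that is, classes closed under quotients and finite subdirect products. Besides the semisimple groups, they gave positive answers for two more formations: the central extensions of semisimple groups, and the semisimple-by-solvable groups.

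Our main theorem settles both versions for all formations. It is stated in terms of the following notion.

\begin{defn}
\label{def:loose}
A maximal subgroup $M$ of a finite group $G$ is \emph{loose} if $G$ has normal subgroups $A_1,A_2$, possibly equal, such that
\[
A_1\not\leq M,\qquad A_2\not\leq M,\qquad [A_1,A_2]\leq M.
\]
An arbitrary subgroup $K$ is \emph{loose} in $G$ if there is a chain $K=K_0<K_1<\dots<K_r=G$, with $r\geq0$, in which each term is a loose maximal subgroup of the next.
\end{defn}

Equivalently, a maximal subgroup is loose when the primitive group induced on its cosets has either an abelian minimal normal subgroup or two distinct minimal normal subgroups (see Lemma~\ref{lem:structure}).

\begin{thm}
\label{thm:main1}
For a formation $\CC$ of finite groups, the following are equivalent.
\begin{enumerate}[(a)]
\item Every finite quotient of a pro-$\CC$ group is in $\CC$.
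\item Every finite quotient of an ultraproduct of a sequence of groups in $\CC$ is in $\CC$.
\item Every loose maximal subgroup of a group in $\CC$ is in $\CC$.
\item For every $G\in\CC$ and every subset $X\subseteq G$, there are $a,b\in G$ such that $\langle X,a,b\rangle\in\CC$.
\end{enumerate}
\end{thm}

We call such a formation \emph{stable}. Condition (c) takes a few lines to check for the three formations of \cite{NY}. It also shows that a formation of solvable groups is stable only if it is closed under subgroups. Theorem~\ref{thm:main1} does not classify the classes that are not formations, such as the remaining classes of \cite{NY}.

A basic family of formations is obtained by prescribing the composition factors. For these, the strong version was raised by Bar-On and Nikolov \cite[Questions 22 and 25]{BN}. A finite or profinite group is called \emph{anabelian} if it has no abelian composition factor.

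\begin{ques}
\label{ques:BN}
Is the profinite completion of an anabelian profinite group anabelian? More generally, must a composition factor of a finite quotient of a profinite group be a composition factor of a continuous finite quotient?
\end{ques}

Among their partial results, they show that an anabelian profinite group has no non-trivial abelian quotient, and that a composition factor of a finite quotient is always a \emph{section} of a composition factor of a continuous one \cite[Propositions 23 and 27]{BN}. Our second theorem, which holds for arbitrary families of finite groups, answers both questions positively. We write $n_S(G)$ for the multiplicity of a simple group $S$, abelian or not, as a composition factor of $G$.

\begin{thm}
\label{thm:main2}
Let $B$ be a finite group.
\begin{enumerate}[(a)]
\item Suppose $B$ is a quotient of an ultraproduct $\prod_{i\to\omega}G_i$ of finite groups. Then for $\omega$-almost all $i$, the group $B$ is a quotient of a loose subgroup of $G_i$, and $n_S(B)\leq n_S(G_i)$ for every finite simple group $S$.
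\item Suppose $B$ is a quotient of a profinite group $\Gamma$. Then for some open normal subgroup $U$, the group $B$ is a quotient of a loose subgroup of $\Gamma/U$, and $n_S(B)\leq n_S(\Gamma/U)$ for every finite simple group $S$.
\end{enumerate}
\end{thm}

In the opposite direction, Nahlus and Yang showed that every finite group is a quotient of an ultraproduct of finite perfect groups. Their proof goes through Zelmanov's solution of the restricted Burnside problem, and it does not keep track of composition factors. We extend the result to profinite groups, and we show that the restriction imposed by Theorem~\ref{thm:main2} is the only one. For a class $\Sigma$ of finite simple groups, a \emph{$\Sigma$-group} is a finite group whose composition factors all lie in $\Sigma$.

\begin{thm}
\label{thm:main3}
Let $\Sigma$ be a class of finite simple groups with at least one non-abelian member.
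\begin{enumerate}[(a)]
\item Every profinite group $\Gamma$ with all composition factors in $\Sigma$ is a quotient of an ultraproduct of perfect $\Sigma$-groups. If $\Gamma$ is countably based, any non-principal ultrafilter on $\N$ can be used.
\item The finite quotients of ultraproducts of perfect $\Sigma$-groups are exactly the $\Sigma$-groups. The same is true of projective limits of surjective systems of perfect $\Sigma$-groups.
\end{enumerate}
\end{thm}

The hypothesis on $\Sigma$ cannot be dropped, since without it every perfect $\Sigma$-group is trivial.

Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3}(b) depend on the classification of finite simple groups, through the results of \cite{LM97} and \cite{NS} quoted below and the solvability of outer automorphism groups of simple groups. Theorem~\ref{thm:main3}(a) needs neither the classification nor the restricted Burnside problem.

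\subsection{Outline of the paper}

Section~\ref{sec:upper} restricts the possible finite quotients. The plan is to pass to a boundedly generated subgroup, as in the subgroup-closed case, but to choose this subgroup to be loose.

\begin{itemize}
\item In Section~\ref{subsec:prelim}, we describe loose subgroups and their composition factors.
\item In Section~\ref{subsec:two}, we show that any subset of a finite group generates a loose subgroup after two suitable elements are added. This is the main step.
\item In Section~\ref{subsec:bounded}, we combine this with the Nikolov--Segal theorem and prove Theorem~\ref{thm:main2}.
\end{itemize}

Section~\ref{sec:lower} constructs quotients of ultraproducts.

\begin{itemize}
\item In Section~\ref{subsec:local}, we reduce the task to finding homomorphisms on suitable subgroups of finite groups.
\item In Section~\ref{subsec:subdirect}, we obtain each loose maximal subgroup of $G$ from subdirect powers of $G$.
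\item In Section~\ref{subsec:perfect}, we construct the perfect groups for Theorem~\ref{thm:main3}.
\end{itemize}

Section~\ref{sec:formations} puts the two halves together to prove Theorem~\ref{thm:main1}, and gives examples.

\subsection{Notations and Conventions}

Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Classes of groups are non-empty and closed under isomorphism. A \emph{semisimple} group is a direct product of finitely many non-abelian finite simple groups, possibly none. A \emph{subdirect power} of $G$ is a subgroup of a finite direct power of $G$ that projects onto each factor.

A \emph{pro-$\CC$ group} is the projective limit of a surjective system of groups in $\CC$. If $\CC$ is closed under quotients, it contains all continuous finite quotients of such a group. For a profinite group $\Gamma$ we put $n_S(\Gamma)=\sup_U n_S(\Gamma/U)\in\{0,1,\dots,\infty\}$, where $U$ runs over the open normal subgroups. We call $S$ a composition factor of $\Gamma$ if $n_S(\Gamma)>0$.

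Let $\omega$ be an ultrafilter on a set $I$. As in \cite{NY}, we write $\prod_{i\to\omega}G_i$ for the ultraproduct of groups $G_i$, and $\lim_{i\to\omega}g_i$ for the element represented by $(g_i)_{i\in I}$. For integers $d_i$, we say that $d_i\to\infty$ along $\omega$ if each integer is exceeded by $\omega$-almost all $d_i$. For open normal subgroups $U_i$ of a profinite group, we say that $U_i\to1$ along $\omega$ if each open normal subgroup contains $\omega$-almost all $U_i$.

\section{Finite quotients and loose subgroups}
\label{sec:upper}

\subsection{Preliminary on loose subgroups}
\label{subsec:prelim}

We begin with some standard facts on primitive groups, in the form in which we use them.

\begin{lem}
\label{lem:structure}
Let $M$ be a loose maximal subgroup of a finite group $G$. Let $R$ be the largest normal subgroup of $G$ inside $M$, and put $\overline G=G/R$ and $H=M/R$. Then $\overline G$ has minimal normal subgroups $N_1,N_2$, possibly equal, with the following properties.
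\begin{enumerate}[(i)]
\item $[N_1,N_2]=1$ and $\overline G=N_1\rtimes H=N_2\rtimes H$.
\item $\overline G$ has no other minimal normal subgroup.
\item There is an isomorphism $\theta:N_1\to N_2$, commuting with conjugation by $H$, such that $x\theta(x)\in H$ for all $x\in N_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N_1,N_2$ be the images in $\overline G$ of the subgroups $A_1,A_2$ of Definition~\ref{def:loose}. They are non-trivial. They commute, because $[A_1,A_2]$ is normal in $G$ and hence lies in $R$.

The group $\overline G$ acts faithfully and primitively on the cosets of $H$, so its non-trivial normal subgroups are transitive. The centralizer of a transitive group is semiregular. Thus $N_1$ and $N_2$ are regular, which gives (i) and shows that they are minimal normal subgroups. The centralizer of $N_1$ is semiregular and contains $N_2$, so it equals $N_2$. Every minimal normal subgroup other than $N_1$ centralizes $N_1$, and (ii) follows.

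By (i), for each $x\in N_1$ there is a unique $\theta(x)\in N_2$ with $x\theta(x)\in H$. For $x,y\in N_1$ and $h\in H$, both $xy\,\theta(x)\theta(y)=x\theta(x)\,y\theta(y)$ and $x^h\theta(x)^h$ lie in $H$. By uniqueness, $\theta$ is a homomorphism commuting with conjugation by $H$. It is injective because $N_1\cap H=1$, and then bijective because $|N_1|=|N_2|$.
\end{proof}

\begin{cor}
\label{cor:factors}
If $K$ is loose in $G$, then $n_S(K)\leq n_S(G)$ for every finite simple group $S$.
\end{cor}
\begin{proof}
We may assume that $K=M$ is maximal. By Lemma~\ref{lem:structure}, $M/R$ is isomorphic to the quotient $\overline G/N_1$ of $G/R$. Hence $n_S(M)=n_S(R)+n_S(M/R)\leq n_S(R)+n_S(G/R)=n_S(G)$.
\end{proof}

\begin{lem}
\label{lem:functorial}
Under a surjective homomorphism $\pi:G\to Q$ of finite groups, images and pre-images of loose subgroups are loose.
\end{lem}
\begin{proof}
Working along a chain, it is enough to treat maximal subgroups. If a maximal subgroup $M$ of $G$ does not contain $\Ker(\pi)$, then $\pi(M)=Q$, which is loose in $Q$. The maximal subgroups $M$ that contain $\Ker(\pi)$ correspond to those of $Q$. For such an $M$, a subgroup $A$ lies in $M$ exactly when $\pi(A)\leq\pi(M)$. So the pair $A_1,A_2$ of Definition~\ref{def:loose} can be pushed forward or pulled back.
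\end{proof}

\subsection{Adding two generators}
\label{subsec:two}

The next proposition is the core of the paper. Statements of a similar shape, in which a bounded number of elements capture the prime divisors of an index, appear in \cite{LMo11,DL13,Covato}.

\begin{prop}
\label{prop:two}
For every finite group $G$ and every subset $X\subseteq G$, there are $a,b\in G$ such that $\langle X,a,b\rangle$ is loose in $G$.
\end{prop}
\begin{proof}
Choose $L$ minimal among the loose subgroups of $G$ containing $X$. Then no loose maximal subgroup of $L$ contains $X$. So it is enough to prove the following claim.

\medskip
\emph{If a subset $X$ of a finite group $L$ lies in no loose maximal subgroup, then $L=\langle X,a,b\rangle$ for some $a,b\in L$.}
\medskip

We use induction on $|L|$, the case $L=1$ being clear. Let $N$ be a minimal normal subgroup of $L$, and let $C=\Cent_L(N)$. By Lemma~\ref{lem:functorial}, the image of $X$ in $L/N$ lies in no loose maximal subgroup. Hence there are $a,b\in L$ with
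\begin{equation}
\label{eq:modN}
L=\langle X,a,b\rangle N.
\end{equation}
We show that they can be chosen so that also
\begin{equation}
\label{eq:modC}
L=\langle X,a,b\rangle C.
\end{equation}

If $N$ is abelian, then $N\leq C$ and there is nothing to do. Otherwise $N\cap C=1$. If $gC$ centralizes $NC/C$, then $[g,N]\leq N\cap C=1$, so $g\in C$. It follows that $NC/C\simeq N$ is the unique minimal normal subgroup of $L/C$. By Lemma~\ref{lem:monolithic} below, applied to $L/C$, we obtain \eqref{eq:modC} after multiplying $a$ and $b$ by elements of $N$. This change preserves \eqref{eq:modN}.

Now suppose a maximal subgroup $M$ of $L$ contains $\langle X,a,b\rangle$. By \eqref{eq:modN} and \eqref{eq:modC}, it contains neither $N$ nor $C$. Since $[N,C]=1$, it is loose, contrary to the hypothesis. So $L=\langle X,a,b\rangle$.
\end{proof}

\begin{rem}
One element would not be enough. Take $G$ non-abelian simple and $X$ empty. The only loose subgroup of $G$ is $G$ itself, which is not cyclic.
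\end{rem}

It remains to supply the lemma. It is known: it follows from \cite[Lemma 5]{LT}, where it is traced to \cite{LMo11}. For completeness we derive it from the two results below.

\begin{thm}[Gasch\"utz \cite{Gaschutz}]
\label{thm:Gaschutz}
Let $N$ be a normal subgroup of a finite group $G$ that can be generated by $d$ elements. If $G=\langle g_1,\dots,g_d\rangle N$, then $G=\langle g_1u_1,\dots,g_du_d\rangle$ for some $u_1,\dots,u_d\in N$.
\end{thm}

\begin{thm}[Lucchini and Menegazzo \cite{LM97}]
\label{thm:LM}
Let $G$ be a finite group with a unique minimal normal subgroup $N$, and let $d\geq2$. If $G/N$ can be generated by $d$ elements, then so can $G$.
\end{thm}

\begin{lem}
\label{lem:monolithic}
Let $L$ be a finite group with a unique minimal normal subgroup $N$, and suppose $N$ is non-abelian. If $L=\langle X,a,b\rangle N$, then $L=\langle X,au,bv\rangle$ for some $u,v\in N$.
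\end{lem}
\begin{proof}
We have $\Cent_L(N)=1$, and $N$ is a direct power of a non-abelian simple group $T$. Put $J=\langle a,b\rangle N$. Write $N=E_1\times\dots\times E_s$, where the $E_j\simeq T^{k_j}$ are minimal normal subgroups of $J$, numbered so that $k_1\geq k_j$ for all $j$. Let $E=E_2\times\dots\times E_s$. Fix a prime $p$ dividing $|T|$ and a Sylow $p$-subgroup $P$ of $E$.

We adjust $a$ and $b$ twice. First, $J=\Norm_J(P)E$ by the Frattini argument. After multiplying $a,b$ by elements of $E$, we may assume that they normalize $P$.

Second, the image of $E_1$ is the unique minimal normal subgroup of $J/\Cent_J(E_1)$. Since $E$ centralizes $E_1$, the quotient by this minimal normal subgroup is generated by the images of $a$ and $b$. By Theorems~\ref{thm:LM} and \ref{thm:Gaschutz}, after multiplying $a,b$ by elements of $E_1$, we may assume that $K=\langle a,b\rangle$ maps onto $J/\Cent_J(E_1)$. As $E_1$ centralizes $P$, the group $K$ still normalizes $P$.

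In particular, $K$ has a chief factor isomorphic to $T^{k_1}$. By the Jordan--H\"older theorem, such a chief factor occurs in one of the three layers of the normal series
\[
K\ \geq\ K\cap N\ \geq\ K\cap E_1\ \geq\ 1.
\]
We rule out the first two.

The top layer is isomorphic to $J/N$. The kernel of the natural map $J\to\prod_j\Out(E_j)$ is $N\Cent_J(N)=N$. So $J/N$ is a subdirect product of subgroups $Y_j\leq\Out(E_j)\simeq\Out(T)\wr\Sym_{k_j}$, and each of its chief factors is isomorphic to a chief factor of some $Y_j$. Since $\Out(T)$ is solvable, a non-abelian chief factor of $Y_j$ has order dividing $k_j!$. The exponent of $p$ in $k_j!$ is less than $k_j\leq k_1$, so this chief factor is not $T^{k_1}$.

The middle layer embeds in $\Norm_E(P)$ through the projection $N\to E$. The group $\Norm_E(P)$ is a direct product of proper subgroups of copies of $T$. Thus all composition factors of its subgroups have order less than $|T|$.

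Therefore $T^{k_1}$ occurs in the bottom layer, which forces $E_1\leq K$. Since $L=\langle X,K\rangle N$, the group $\langle X,K\rangle$ permutes the simple factors of $N$ transitively. It contains one of them, so it contains $N$ and equals $L$.
\end{proof}

\subsection{Ultraproducts of boundedly generated groups}
\label{subsec:bounded}

For a group word $w$, a \emph{$w$-value} in $G$ is an element of the form $w(g_1,g_2,\dots)^{\pm1}$, and $w(G)$ is the subgroup generated by the $w$-values. The word is \emph{$d$-locally finite} if every $d$-generator group $G$ with $w(G)=1$ is finite.

\begin{thm}[{Nikolov and Segal \cite[Theorem 1.6]{NS}}]
\label{thm:NS}
For each $d$-locally finite word $w$ there is an integer $f=f(w,d)$ such that, in every finite $d$-generator group $G$, each element of $w(G)$ is a product of $f$ $w$-values.
\end{thm}

The proof of the next proposition adapts to ultraproducts the way in which strong completeness is deduced from this theorem in \cite{NS}.

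\begin{prop}
\label{prop:bounded}
Let $B$ be a finite quotient of an ultraproduct $\prod_{i\to\omega}G_i$ of finite groups. Then there are subsets $X_i\subseteq G_i$ with the following property: for any choice of $a_i,b_i\in G_i$, the group $B$ is a quotient of $\langle X_i,a_i,b_i\rangle$ for $\omega$-almost all $i$.
\end{prop}
\begin{proof}
Let $\phi$ be the quotient map. For each element of $B$, pick a family in $\prod_{i\in I}G_i$ representing one of its pre-images, and let $X_i$ be the set of $i$-th coordinates of these families. Given $a_i,b_i$, put $L_i=\langle X_i,a_i,b_i\rangle$ and $L=\prod_{i\to\omega}L_i$. Then $\phi(L)=B$, and each $L_i$ can be generated by $d=|B|+2$ elements.

Let $F$ be the free group of rank $d$, and let $D$ be the intersection of the kernels of all homomorphisms $F\to B$. Then $D$ has finite index, so it is generated by finitely many words $w_1,\dots,w_s$. Let $w$ be their product, written in disjoint sets of variables. We have $w(B)=1$ and $w(F)\geq D$. Hence $w$ is $d$-locally finite, and $|L_i/w(L_i)|\leq|F:D|$ for all $i$.

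By Theorem~\ref{thm:NS}, each element of $w(L_i)$ is a product of $f$ $w$-values, with $f$ independent of $i$. In a family of such products, the $f$ signs are constant on a set in $\omega$. So $\prod_{i\to\omega}w(L_i)\leq w(L)\leq\Ker(\phi)$, and $B$ is a quotient of $\prod_{i\to\omega}L_i/w(L_i)$. This is an ultraproduct of groups of bounded order, so it is isomorphic to $L_i/w(L_i)$ for $\omega$-almost all $i$.
\end{proof}

To pass from ultraproducts to profinite groups, we use the familiar standard part map.

\begin{lem}
\label{lem:st}
Let $\Gamma$ be a profinite group.
\begin{enumerate}[(i)]
\item There are an ultrafilter $\omega$ on a set $I$, open normal subgroups $U_i$ and positive integers $d_i$ such that $U_i\to1$ and $d_i\to\infty$ along $\omega$. If $\Gamma$ is countably based, $\omega$ may be any non-principal ultrafilter on $\N$.
\item If $U_i\to1$ along $\omega$, there is a homomorphism $\st:\prod_{i\to\omega}\Gamma/U_i\to\Gamma$ with $\st(\lim_{i\to\omega}\gamma U_i)=\gamma$ for all $\gamma\in\Gamma$. In particular, $\st$ is surjective.
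\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $I$ be the set of all pairs $i=(U_i,d_i)$ of an open normal subgroup and a positive integer. The sets $\{i:U_i\leq U,\ d_i\geq d\}$ have the finite intersection property, so some ultrafilter contains them all. In the countably based case, take instead a descending base $(U_n)_{n\in\N}$ of open normal subgroups and $d_n=n+1$.

(ii) Send $\lim_{i\to\omega}\gamma_iU_i$ to the topological limit of $(\gamma_i)$ along $\omega$, which exists and is unique as $\Gamma$ is compact Hausdorff. Any family with $u_i\in U_i$ converges to $1$. By continuity of multiplication, the map is therefore well defined and is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(a) Take the sets $X_i$ from Proposition~\ref{prop:bounded}. By Proposition~\ref{prop:two}, we can choose $a_i,b_i$ so that $\langle X_i,a_i,b_i\rangle$ is loose in $G_i$. Then $B$ is a quotient of this subgroup for $\omega$-almost all $i$. For these $i$, the inequalities follow from Corollary~\ref{cor:factors}.

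(b) By Lemma~\ref{lem:st}, $B$ is a quotient of an ultraproduct of groups $\Gamma/U_i$. Now apply (a).
\end{proof}

Let $\widehat\Gamma$ be the profinite completion of the abstract group $\Gamma$. Its continuous finite quotients are the finite quotients of $\Gamma$. So Theorem~\ref{thm:main2}(b) gives the following answer to Questions~\ref{ques:BN}.

\begin{cor}
For every profinite group $\Gamma$ and every finite simple group $S$, we have $n_S(\widehat\Gamma)=n_S(\Gamma)$. In particular, the numbers $n_S(\Gamma)$ depend only on the abstract group $\Gamma$, and $\widehat\Gamma$ is anabelian whenever $\Gamma$ is.
\end{cor}

Counting multiplicities also gives a criterion for continuity that does not assume finite generation.

\begin{cor}
Let $\phi$ be a homomorphism from a profinite group $\Gamma$ onto a finite group $B$. If $n_S(\Gamma)<\infty$ for every composition factor $S$ of $B$, then $\phi$ is continuous.
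\end{cor}
\begin{proof}
Choose an open normal subgroup $U$ with $n_S(\Gamma/U)=n_S(\Gamma)$ for all these $S$. The finite group $\Gamma/(U\cap\Ker(\phi))$ has a normal subgroup isomorphic to $\phi(U)$, with quotient $\Gamma/U$. By Theorem~\ref{thm:main2}(b), we get $n_S(\phi(U))+n_S(\Gamma/U)\leq n_S(\Gamma)$, so $n_S(\phi(U))=0$ for every composition factor $S$ of $B$. Since $\phi(U)$ is normal in $B$, it is trivial.
\end{proof}

\section{Constructing quotients of ultraproducts}
\label{sec:lower}

\subsection{Reduction to local quotients}
\label{subsec:local}

A homomorphism to a compact group can be built from homomorphisms that are each defined near finitely many elements. The following definition records what is needed from the finite groups.

\begin{defn}
Let $B,P$ be finite groups and let $d$ be a positive integer. We say that $B$ is a \emph{$d$-local quotient} of $P$ if there is a map of sets $\sigma:B\to P$ with the following property. For every $Y\subseteq P$ with $|Y|\leq d$, there are a subgroup $L\leq P$ containing $Y\cup\sigma(B)$ and a homomorphism $\rho:L\to B$ such that $\rho\circ\sigma=\id_B$.
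\end{defn}

The map $\sigma$ is fixed before $Y$ is chosen. This is what makes the following compactness argument produce a surjection.

\begin{lem}
\label{lem:glue}
Let $\Gamma$ be a profinite group with open normal subgroups $U_i$, and suppose that $U_i\to1$ and $d_i\to\infty$ along $\omega$. If $\Gamma/U_i$ is a $d_i$-local quotient of $P_i$ for every $i$, then $\Gamma$ is a quotient of $P=\prod_{i\to\omega}P_i$.
\end{lem}
\begin{proof}
Let $\sigma_i:\Gamma/U_i\to P_i$ be the given maps, and define $\sigma:\Gamma\to P$ by $\sigma(\gamma)=\lim_{i\to\omega}\sigma_i(\gamma U_i)$. The set $\Gamma^P$ of all maps $P\to\Gamma$ is compact in the product topology. For each finite $Y\subseteq P$, it has the closed subset
\[
Z_Y=\{\psi\in\Gamma^P:\psi\circ\sigma=\id_\Gamma\text{ and }\psi(xy)=\psi(x)\psi(y)\text{ for all }x,y\in Y\}.
\]

We check that $Z_Y$ is non-empty. Choose representatives for the elements of $Y$, and let $Y_i\subseteq P_i$ be the set of their $i$-th coordinates. For $\omega$-almost all $i$ we have $|Y_i|\leq d_i$; for the other $i$, replace $Y_i$ by the empty set. Take subgroups $L_i\supseteq Y_i\cup\sigma_i(\Gamma/U_i)$ and homomorphisms $\rho_i:L_i\to\Gamma/U_i$ with $\rho_i\circ\sigma_i=\id$. The subgroup $L=\prod_{i\to\omega}L_i$ of $P$ contains $Y\cup\sigma(\Gamma)$. By Lemma~\ref{lem:st}, the formula
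\[
\rho\Big(\lim_{i\to\omega}x_i\Big)=\st\Big(\lim_{i\to\omega}\rho_i(x_i)\Big)
\]
defines a homomorphism $\rho:L\to\Gamma$ with $\rho\circ\sigma=\id_\Gamma$. Any extension of $\rho$ to a map of sets $P\to\Gamma$ lies in $Z_Y$.

Since $Z_{Y\cup Y'}\subseteq Z_Y\cap Z_{Y'}$, compactness gives a map $\psi$ lying in every $Z_Y$. It is a homomorphism, and it is surjective because $\psi\circ\sigma=\id_\Gamma$.
\end{proof}

\subsection{Constructing subdirect powers}
\label{subsec:subdirect}

We now show that loose maximal subgroups do arise as quotients. The auxiliary group $E$ below is a crown-based power in the sense of \cite{DVL}.

\begin{prop}
\label{prop:subdirect}
Let $M$ be a loose maximal subgroup of a finite group $G$. For every $d\geq1$, the group $M$ is a $d$-local quotient of a subdirect power of $G$.
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem:structure}. Let $k=|N_1|^d+1$ and $E=N_1^k\rtimes H$, where $H$ acts by conjugation on each coordinate. For each ordered pair $(i,j)$ of distinct indices in $\{1,\dots,k\}$, define
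\[
\varepsilon_{ij}:E\to\overline G,\qquad \varepsilon_{ij}\big((x_1,\dots,x_k)h\big)=x_i\,\theta(x_j)\,h.
\]
On $N_1^k$ this is a homomorphism, because $[N_1,N_2]=1$, and it commutes with the action of $H$. Hence $\varepsilon_{ij}$ is a homomorphism on $E$. Since $i\neq j$, its image contains $N_1$ as well as $H$, so it is surjective.

Let
\[
P=\{(g_{ij})_{i\neq j}\in G^{k(k-1)}:\text{there is $e\in E$ with $g_{ij}R=\varepsilon_{ij}(e)$ for all $i\neq j$}\}.
\]
This is a subgroup. It is a subdirect power of $G$, because each $\varepsilon_{ij}$ is surjective. For $m\in M$, let $\sigma(m)=(m,\dots,m)$. Taking $e=mR\in H$ shows that $\sigma(m)\in P$.

Now let $y_1,\dots,y_d\in P$, and choose corresponding elements $e_t=(x_{t,1},\dots,x_{t,k})h_t$ of $E$. Since $k>|N_1|^d$, there are $i\neq j$ such that $x_{t,i}=x_{t,j}$ for all $t$. Then
\[
\varepsilon_{ij}(e_t)=x_{t,i}\,\theta(x_{t,i})\,h_t\in H,
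\]
so the $(i,j)$-coordinate of each $y_t$ lies in $M$. Let $L$ be the subgroup of those elements of $P$ whose $(i,j)$-coordinate lies in $M$, and let $\rho:L\to M$ be this coordinate. Then $L$ contains $y_1,\dots,y_d$ and $\sigma(M)$, and $\rho\circ\sigma=\id_M$.
\end{proof}

\begin{cor}
\label{cor:necessary}
Every loose maximal subgroup $M$ of a finite group $G$ is a quotient of an ultraproduct of a sequence of subdirect powers of $G$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:subdirect} and Lemma~\ref{lem:glue} with $\Gamma=M$, $U_n=1$, $d_n=n+1$ and any non-principal ultrafilter on $\N$.
\end{proof}

\subsection{Constructing perfect groups}
\label{subsec:perfect}

We use a wreath product whose top group is a large power of a simple group, acting so that any $d$ of its elements have a common fixed point. This device is due to Nikolov \cite[Theorem 4]{Nikolov}, who used it to produce anabelian groups of large verbal width; see also \cite[Section 1]{Segal}. We allow an arbitrary finite group in the base, and pass to the normal closure of the top group to make the result perfect.

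\begin{prop}
\label{prop:perfect}
Let $B$ be a finite group, let $T$ be a non-abelian finite simple group, and let $d\geq1$. Then $B$ is a $d$-local quotient of a finite perfect group $P$, each of whose composition factors is $T$ or a composition factor of $B$.
\end{prop}
\begin{proof}
Let $k=|T|^d+1$ and $D=T^k$. For $i<j$, let $D_{ij}$ be the proper subgroup of $D$ where the $i$-th and $j$-th coordinates agree. By the pigeonhole principle, any $d$ elements of $D$ lie in a common $D_{ij}$.

Let $\Omega$ be the disjoint union of the right coset spaces of the $D_{ij}$ in $D$, and let $\alpha_{ij}\in\Omega$ be the trivial coset of $D_{ij}$. For $b\in B$ and $\alpha\in\Omega$, write $b_\alpha\in B^\Omega$ for the function with value $b$ at $\alpha$ and $1$ elsewhere. Form the wreath product $W=B^\Omega\rtimes D$, in which $(b_\alpha)^t=b_{\alpha^t}$ for $t\in D$.

Let $P$ be the normal closure of $D$ in $W$. It is generated by perfect subgroups, so it is perfect. It is normal in $W$, so its composition factors are as claimed.

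Choose $s_{ij}\in D\setminus D_{ij}$ and put $\beta_{ij}=\alpha_{ij}^{s_{ij}}$. The points $\alpha_{ij},\beta_{ij}$ are all distinct. For $b\in B$, define
\[
\sigma(b)=\prod_{i<j}\big[(b^{-1})_{\alpha_{ij}},s_{ij}\big]=\prod_{i<j}b_{\alpha_{ij}}\,(b^{-1})_{\beta_{ij}}.
\]
The first expression shows that $\sigma(b)\in P$. The second shows that $\sigma(b)$ lies in $B^\Omega$ and takes the value $b$ at every $\alpha_{ij}$.

Given $Y\subseteq P$ with $|Y|\leq d$, choose $i<j$ so that the image of $Y$ in $D$ lies in $D_{ij}$. The subgroup $L=P\cap(B^\Omega\rtimes D_{ij})$ contains $Y\cup\sigma(B)$. Define $\rho:L\to B$ by $\rho(xt)=x(\alpha_{ij})$, where $x\in B^\Omega$ and $t\in D_{ij}$. This is a homomorphism because $D_{ij}$ fixes $\alpha_{ij}$, and $\rho\circ\sigma=\id_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
(a) Fix a non-abelian $T\in\Sigma$, and take $\omega,U_i,d_i$ from Lemma~\ref{lem:st}(i). By Proposition~\ref{prop:perfect}, each $\Gamma/U_i$ is a $d_i$-local quotient of a perfect $\Sigma$-group $P_i$. By Lemma~\ref{lem:glue}, $\Gamma$ is a quotient of $\prod_{i\to\omega}P_i$.

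(b) In both cases, every finite quotient is a $\Sigma$-group by Theorem~\ref{thm:main2}. Conversely, by (a), every $\Sigma$-group is a quotient of an ultraproduct of perfect $\Sigma$-groups $P_n$, $n\in\N$. It is then also a quotient of $\prod_{n\in\N}P_n$, which is the projective limit of the perfect $\Sigma$-groups $\prod_{n\leq m}P_n$.
\end{proof}

\begin{rem}
Let $\Sigma$ consist of all finite simple groups, and let $\Gamma$ be the free profinite group of countably infinite rank. We obtain a single sequence of finite perfect groups whose ultraproduct maps onto every countably based profinite group.
\end{rem}

\section{Stable formations}
\label{sec:formations}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(a) implies (b). A formation is closed under finite direct products. So the direct product of a sequence of groups in $\CC$ is a pro-$\CC$ group, and it maps onto each ultraproduct of the sequence.

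(b) implies (c). If $G\in\CC$, then all subdirect powers of $G$ are in $\CC$. Now apply Corollary~\ref{cor:necessary}.

(c) implies (d). By induction along a chain, all loose subgroups of a group in $\CC$ are in $\CC$. Now apply Proposition~\ref{prop:two}.

(d) implies (a). Let $B$ be a finite quotient of a pro-$\CC$ group $\Gamma$. By Lemma~\ref{lem:st}, $B$ is a quotient of an ultraproduct of groups $G_i=\Gamma/U_i\in\CC$. Take the sets $X_i\subseteq G_i$ from Proposition~\ref{prop:bounded}, and use (d) to choose $a_i,b_i$ with $\langle X_i,a_i,b_i\rangle\in\CC$. Then $B$ is a quotient of one of these groups, so $B\in\CC$.
\end{proof}

\begin{cor}
A formation of finite solvable groups is stable if and only if it is closed under subgroups.
\end{cor}
\begin{proof}
Let $M$ be a maximal subgroup of a finite solvable group, and let $A$ be the last term of the derived series that is not contained in $M$. Then $[A,A]\leq M$, so $M$ is loose. Hence every subgroup of a finite solvable group is loose.
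\end{proof}

When a formation is not stable, we can say exactly what must be added to make it a stable formation.

\begin{cor}
Let $\CC$ be any class of finite groups, and let $\overline\CC$ be the class of quotients of loose subgroups of finite direct products of groups in $\CC$. Then $\overline\CC$ is the smallest stable formation containing $\CC$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main1}, every stable formation containing $\CC$ contains $\overline\CC$. The class $\overline\CC$ is closed under quotients, and by Lemma~\ref{lem:functorial} it is closed under loose subgroups. If $K_j$ is loose in $G_j$ for $j=1,2$, the same lemma shows that $K_1\times K_2$ is loose in $K_1\times G_2$, which is loose in $G_1\times G_2$. So $\overline\CC$ is closed under finite direct products.

It remains to show that a subdirect product $K\leq G_1\times G_2$ is loose. Join $K$ to $G_1\times G_2$ by a chain in which each term is maximal in the next, and let $M<L$ be consecutive terms. Let $A_j$ be the kernel of the projection $L\to G_j$. Since $M$ projects onto $G_j$, we have $MA_j=L$, and so $A_j\not\leq M$. Also $[A_1,A_2]\leq A_1\cap A_2=1$. Thus $M$ is loose in $L$.
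\end{proof}

\subsection{Examples}

\begin{eg}
For any class $\Sigma$ of finite simple groups, the $\Sigma$-groups form a formation. It is stable by Corollary~\ref{cor:factors}.
\end{eg}

\begin{eg}
The finite groups with no central chief factor of order $3$ form a formation. It contains $\Sym_3$ but not the loose maximal subgroup $\A_3$, so it is not stable.
\end{eg}

\begin{eg}
We recover the three formations treated in \cite{NY}. Let $M$ be a loose maximal subgroup of $G$.

If $G$ is semisimple, then so is $M$, by Lemma~\ref{lem:semisimple} below.

If $G$ has a semisimple normal subgroup $Q$ with $G/Q$ solvable, then $M\cap Q$ is semisimple by the same lemma, and $M/(M\cap Q)$ is solvable.

If $G$ has a central subgroup $Z$ with $G/Z$ semisimple, then $MZ/Z$ is loose in $G/Z$ by Lemma~\ref{lem:functorial}, and hence semisimple. So $M$ is a central extension of a semisimple group.
\end{eg}

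\begin{lem}
\label{lem:semisimple}
If $M$ is a loose maximal subgroup of a finite group $G$, and $Q$ is a semisimple normal subgroup of $G$, then $M\cap Q$ is semisimple.
\end{lem}
\begin{proof}
We use the notation of Lemma~\ref{lem:structure} and put $\overline Q=QR/R$. The normal subgroup $R\cap Q$ is a semisimple direct factor of $Q$. So it is a direct factor of $M\cap Q$, with a complement isomorphic to $H\cap\overline Q$.

Being semisimple and normal, $\overline Q$ is a direct product of minimal normal subgroups of $\overline G$. If it is $1$, $N_1$ or $N_2$, then $H\cap\overline Q=1$. Otherwise $\overline Q=N_1\times N_2$, and $H\cap\overline Q=\{x\theta(x):x\in N_1\}\simeq N_1$ is semisimple.
\end{proof}

\end{document}
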